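\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Lee}{Lee}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ro}{\mathring{\mathcal R}}

\title{Torus Orbits on Braid Varieties and Link Concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinez and Tyler showed that a type $A$ braid variety has a dense standard-torus orbit if and only if its link is smoothly slice, and that the slice genus determines the generic orbit codimension up to a factor of two. We prove an exact formula. All smooth surfaces of maximal Euler characteristic that the link bounds in $B^4$ are diffeomorphic, and the codimension is their first Betti number. The smooth concordance class of the link also determines every stabilizer and the codimension of its fixed locus. Smoothness is essential: every link is topologically concordant to links of braid varieties with arbitrarily large orbit codimension.
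\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We show that the orbit types of the standard torus on a braid Richardson variety can be read from the smooth concordance class of its link. We begin with the generic orbit.

\subsection{Orbit codimension and minimal slice surfaces}

Let $\beta$ be a positive word of length $m$ on $n$ strands, let $u\in S_n$, and put $d=m-\ell(u)$. Write $\sigma_u$ for the positive braid lift of $u$, and let $L_{u,\beta}\subset S^3$ be the closure of $\beta\sigma_u^{-1}$. The braid Richardson variety $\Ro_{u,\beta}$ is nonempty exactly when $u$ lies below the Demazure product $\delta(\beta)$, and then it has dimension $d$. Open Richardson and positroid varieties are special cases. The torus $T_n=(\C^*)^n/\C^*$ acts on $\Ro_{u,\beta}$, and we denote the codimension of a generic orbit by $C_{u,\beta}$.

A \emph{slice surface} for an oriented link $L$ is a smooth, compact, oriented surface in $B^4$ with boundary $L$ and no closed components. It is \emph{minimal} if its Euler characteristic takes the largest possible value, $\chi_4(L)$. If $L$ has $c$ components, set $g_4(L)=(c-\chi_4(L))/2$.

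Martinez--Tyler \cite[Theorems~1.1 and~1.2]{MT} prove that $C_{u,\beta}=0$ if and only if $L_{u,\beta}$ is smoothly slice. More generally they show
\begin{equation}\label{eq:MT}
 g_4(L_{u,\beta})\leq C_{u,\beta}\leq 2g_4(L_{u,\beta}),
\end{equation}
with equality on the right for knots. Their exact expression for $C_{u,\beta}$ involves the number of components of a ribbon surface $S_{u,\beta}$ built from the word $\beta$; see Section~\ref{sec:braid}. We show that the topology of this surface depends only on the link.

\begin{theorem}\label{thm:rigid}
Let $u\leq\delta(\beta)$, and let $F$ be any minimal slice surface for $L_{u,\beta}$. There is a diffeomorphism $F\to S_{u,\beta}$ that is the identity on the boundary, and
\[
 C_{u,\beta}=b_1(F).
\]
In particular, $C_{u,\beta}$ depends only on the smooth concordance class of $L_{u,\beta}$.
\end{theorem}

The slice criterion of \cite{MT} is the case in which $F$ is a union of disks. The theorem gives more than \eqref{eq:MT}: Section~\ref{sec:examples} has two links with the same slice genus, number of components, and linking number, but different values of $C_{u,\beta}$.

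The topological input in \cite{MT} is quasipositivity of $L_{u,\beta}$, which does not suffice here. Cao--Gallup--Hayden--Sabloff \cite{CGHS} construct quasipositive links that bound topologically distinct pieces of complex curves, and hence non-diffeomorphic minimal slice surfaces. By Theorem~\ref{thm:rigid}, those links are not smoothly concordant to the link of any nonempty braid Richardson variety.

\subsection{Nongeneric orbits}

Let $P$ be a partition of a link $L$ into sublinks $L_1,\dots,L_r$, and put $\lk(P)=\sum_{a<b}\lk(L_a,L_b)$. Call $P$ \emph{tight} if
\[
 \chi_4(L_1)+\dots+\chi_4(L_r)=\chi_4(L)+2\lk(P).
\]
For $L=L_{u,\beta}$, the partition $P$ divides the $n$ initial points of the strands into $r$ blocks. Let $T_P\subseteq T_n$ be the subtorus of diagonal matrices that are constant on each block.

\begin{theorem}\label{thm:stabilizers}
Let $u\leq\delta(\beta)$ and $L=L_{u,\beta}$.
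\begin{enumerate}[label=\textup{(\roman*)},nosep]
 \item The stabilizer of each point of $\Ro_{u,\beta}$ is $T_P$ for some partition $P$ of $L$. If $P$ has $r$ parts, the orbit has codimension $r-\chi_4(L)$.
 \item $T_P$ has a fixed point if and only if $P$ is tight. Its fixed locus is then irreducible of codimension $2\lk(P)$.
 \item $T_P$ is the stabilizer of some point if and only if $P$ is tight and each of its parts has a connected minimal slice surface.
\end{enumerate}
\end{theorem}

All the link-theoretic conditions in this statement are preserved by smooth concordance. Castronovo--Gorsky--Simental--Speyer \cite[Section~6]{CGSS} describe the fixed loci as products of smaller braid varieties, which may be empty. What we add is a topological test for nonemptiness.

\begin{theorem}\label{thm:bruhat}
For every $u\in S_n$ and every positive word $\beta$ we have $\chi_4(L_{u,\beta})\leq n-d$, and the following are equivalent.
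\begin{enumerate}[label=\textup{(\roman*)},nosep]
 \item $u\leq\delta(\beta)$.
 \item The braid $\beta\sigma_u^{-1}$ is quasipositive.
 \item $\chi_4(L_{u,\beta})=n-d$.
\end{enumerate}
\end{theorem}

The inequality and (ii)$\Rightarrow$(iii) are due to Rudolph \cite{Rud93}, and (i)$\Rightarrow$(ii) is in \cite{MT}. The new implication is (iii)$\Rightarrow$(i). For reduced words, it says that sharpness of the slice--Bennequin inequality detects Bruhat order.

All three theorems come from one estimate. The Khovanov homology of $L_{u,\beta}$ in homological degree $0$ and quantum degrees at most $d-n$ has dimension at most one, and it vanishes unless $u\leq\delta(\beta)$. We prove this by running Deodhar's recursion through skein exact sequences, much as Galashin--Lam \cite{GL} use the skein relation to compute an extremal HOMFLY coefficient. The estimate forces all minimal slice surfaces to induce proportional maps on Lee homology. By work of Rasmussen \cite{Ras10,Ras05}, such a map records which boundary circles lie on a common component of the surface.

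\subsection{Topological concordance}

One would like to replace smooth surfaces by locally flat ones. For the slice criterion this is possible in the positroid case, since positroid links are positive \cite{MT} and positive links other than unlinks have nonzero signature \cite{Prz}. For general words it fails, and the topological concordance class gives no upper bound on the orbit codimension.

\begin{theorem}\label{thm:top}
For every oriented link $L$ and every integer $N$, there is a positive word $\beta$ with $\delta(\beta)=w_0$ such that $L_{w_0,\beta}$ is topologically concordant to $L$ and $C_{w_0,\beta}\geq N$.
\end{theorem}

Borodzik--Feller \cite{BF} prove that every link is topologically concordant to a strongly quasipositive link. We start from their result and use a slicing theorem of Cochran--Friedl--Teichner \cite{CFT}. Independently of this argument, Section~\ref{sec:examples} gives a word on ten strands whose link is a knot with Alexander polynomial one and whose variety has no dense orbit.

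\subsection*{Conventions and organization}

We follow the conventions of \cite{MT}. In particular, $\beta$ also denotes the braid and the permutation represented by the word, and $w_0$ is the longest permutation. Khovanov and Lee homology have rational coefficients. In $\Kh^{i,j}$ the homological degree is $i$, and the unknot has homology in bidegrees $(0,\pm1)$.

Section~\ref{sec:braid} describes sublinks and fixed loci. Section~\ref{sec:kh} proves the Khovanov estimate, and Section~\ref{sec:proofs} deduces Theorems~\ref{thm:rigid}--\ref{thm:bruhat}. Section~\ref{sec:top} proves Theorem~\ref{thm:top}, and Section~\ref{sec:examples} contains the examples. Remarks~\ref{rem:b1} and~\ref{rem:reduced} record two questions that we leave open.

\section{Braid Richardson varieties and their sublinks}\label{sec:braid}

We first recall the description of the generic orbit. We then match sublinks of $L_{u,\beta}$ with fixed loci of subtori.

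\subsection{The solid graph and the ribbon surface}

For $\beta=(s_{i_1},\dots,s_{i_m})$, the variety $\Ro_{u,\beta}$ parametrizes galleries $(F_0,\dots,F_m)$ of complete flags in $\C^n$ such that $F_0$ is the standard flag, $F_{j-1}$ and $F_j$ differ exactly in their $i_j$-dimensional subspaces, and $F_m\in B_-uB_+/B_+$. It is empty unless $u\leq\delta(\beta)$, and otherwise irreducible of dimension $d$; see \cite{GLSBS} and \cite[Section~2]{MT}. For a word $\gamma$ and a simple reflection $s$, the lifting property of Bruhat order gives
\begin{equation}\label{eq:lifting}
 u\leq\delta(\gamma s)\iff\min(u,us)\leq\delta(\gamma).
\end{equation}

Suppose $u\leq\delta(\beta)$. Put $u_{(m)}=u$ and $u_{(j-1)}=\min(u_{(j)},u_{(j)}s_{i_j})$. Call a position $j$ \emph{solid} if $u_{(j-1)}=u_{(j)}$. There are $d$ solid positions, and
\begin{equation}\label{eq:qp}
 \beta\sigma_u^{-1}=\prod_{j\text{ solid}}\sigma_{u_{(j)}}\,\sigma_{i_j}\,\sigma_{u_{(j)}}^{-1},
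\end{equation}
with factors in increasing order of $j$. Each factor maps to a transposition in $S_n$. These transpositions are the edges of the \emph{solid graph} $T_{u,\beta}$ on $[n]$. The surface $S_{u,\beta}\subset B^4$ is the braided surface of \eqref{eq:qp}, with a disk for each vertex of $T_{u,\beta}$ and a band for each edge.

\begin{proposition}[{\cite[Section~2]{MT}}]\label{prop:MT}
Let $u\leq\delta(\beta)$. Then $S_{u,\beta}$ is a minimal slice surface, so $\chi_4(L_{u,\beta})=n-d$. The stabilizer of a general point of $\Ro_{u,\beta}$ consists of the diagonal matrices that are constant on the components of $T_{u,\beta}$. Hence $C_{u,\beta}=b_1(T_{u,\beta})=b_1(S_{u,\beta})$.
\end{proposition}

\subsection{Sublinks and fixed loci}

Let $P$ be a partition of $[n]$ into blocks of sizes $n_1,\dots,n_r$, and define $T_P$ as before. We view $P$ as a coloring $\rho:[n]\to[r]$. Deleting from $\beta$ the strands whose initial color is not $a$ leaves a positive word $\beta_a$ on $n_a$ strands. The same deletion turns $\sigma_u$ into a positive braid in which any two strands cross at most once, that is, into $\sigma_{u_a}$ for some $u_a\in S_{n_a}$.

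The partition $P$ comes from a partition of $L_{u,\beta}$ into sublinks exactly when $\rho\circ\beta=\rho\circ u$. In that case the sublinks are $L_a=L_{u_a,\beta_a}$. Let $d_a$ be the exponent sum of $\beta_a\sigma_{u_a}^{-1}$. Sorting the crossings of $\beta\sigma_u^{-1}$ by color gives
\begin{equation}\label{eq:writhe}
 d=d_1+\dots+d_r+2\lk(P).
\end{equation}
The condition $u\leq\delta(\beta)$ need not pass to the pairs $(u_a,\beta_a)$. This is why Theorem~\ref{thm:bruhat} treats arbitrary pairs.

The next lemma is the product decomposition of \cite[Section~6]{CGSS}. We include a proof in the gallery model.

\begin{lemma}\label{lem:fixed}
Every stabilizer in $\Ro_{u,\beta}$ has the form $T_P$. The fixed locus of $T_P$ is empty unless $\rho\circ\beta=\rho\circ u$, in which case it is equivariantly isomorphic to $\prod_a\Ro_{u_a,\beta_a}$.
\end{lemma}

\begin{proof}
A diagonal matrix preserves a subspace exactly when the subspace is the sum of its intersections with the eigenspaces. So if $t$ fixes a gallery, then so does $T_P$, where $P$ is the partition into level sets of $t$. If $T_P$ and $T_Q$ both fix it, a generic element of $T_PT_Q$ shows that the torus of the common refinement does too. This proves the first claim.

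Let $V_a$ be the span of the basis vectors of color $a$. A $T_P$-fixed flag amounts to a complete flag in each $V_a$ together with a color pattern, which lists the colors of the successive quotients. The standard flag has pattern $\rho$.

Consider two fixed flags that differ exactly in dimension $i$. If positions $i$ and $i+1$ have different colors, the relevant two-dimensional subquotient has only two invariant lines. The step then exchanges the two colors and leaves the flags in the $V_a$ unchanged. If both positions have color $a$, the step is an arbitrary step of the flag in $V_a$, of the type given by the corresponding letter of $\beta_a$. A fixed gallery is therefore a tuple of galleries of types $\beta_1,\dots,\beta_r$, and its last flag has pattern $\rho\circ\beta$.

The fixed flags form one orbit of $B_-\cap\prod_a\operatorname{GL}(V_a)$ through each coordinate flag. Thus a fixed flag lies in $B_-uB_+/B_+$ exactly when it has pattern $\rho\circ u$ and, for each $a$, its flag in $V_a$ lies in the opposite Schubert cell of $u_a$.
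\end{proof}

\section{Khovanov homology in the extremal degree}\label{sec:kh}

In this section $u\in S_n$ is arbitrary. We bound the Khovanov homology of $L_{u,\beta}$ by induction on the length of $\beta$. The first lemma supplies the inductive step and the second supplies the base case.

\begin{lemma}\label{lem:skein}
Let $(L_+,L_-,L_0)$ be an oriented skein triple. Then
\[
 \dim\Kh^{i,j}(L_+)\leq\dim\Kh^{i,j-1}(L_0)+\dim\Kh^{i-1,j-3}(L_0)+\dim\Kh^{i-2,j-4}(L_-).
\]
\end{lemma}

\begin{proof}
Let $H$ be the homology of the Khovanov complex of the unoriented resolution, normalized using the crossing signs of $L_0$. The long exact sequences of the positive and the negative crossing contain the pieces
\begin{gather*}
 H^{i-1,j-2}\to\Kh^{i,j}(L_+)\to\Kh^{i,j-1}(L_0),\\
 \Kh^{i-2,j-4}(L_-)\to H^{i-1,j-2}\to\Kh^{i-1,j-3}(L_0).
\end{gather*}
Comparing dimensions gives the inequality.
\end{proof}

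We use Ng's bound \cite{Ng}: if an oriented link $L$ has a Legendrian representative with Thurston--Bennequin number $\tb$, then $\Kh^{i,j}(L)=0$ whenever $j-i<\tb$. The Legendrian below is a variant of the $(-1)$-closures used in \cite{CGGS}.

\begin{lemma}\label{lem:base}
If $u\neq e$, the closure of $\sigma_u^{-1}$ has $\Kh^{i,j}=0$ whenever $j-i\leq-\ell(u)-n$.
\end{lemma}

\begin{proof}
Let $h+1$ be the largest integer moved by $u$. Write $u=u's_hs_{h-1}\cdots s_p$, where $u'\in S_h$, $p\leq h$, and lengths add. The generator $\sigma_h$ occurs once in $\sigma_u$. By a Markov move, our link is the split union of $n-h-1$ unknots and the closure of the $h$-strand braid
\[
 b=(\sigma_p^{-1}\cdots\sigma_{h-1}^{-1})\,\sigma_{u'}^{-1},
\]
which has exponent sum $1-\ell(u)$.

Let $\Delta^2$ be the full twist on $h$ strands. We draw $b\Delta^2$ as a Legendrian front in the solid torus $J^1(S^1)$. The braid $\sigma_{u'}^{-1}\Delta^2$ is positive, so it has a front without cusps. For the factor $\sigma_p^{-1}\cdots\sigma_{h-1}^{-1}$, give strand $p$ one zigzag whose backward segment crosses strands $p+1,\dots,h$. These crossings are negative, because the two branches run in opposite horizontal directions. We keep the zigzag when $p=h$. The front has one right cusp, so its Thurston--Bennequin number is
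\[
 \bigl(1-\ell(u)+h(h-1)\bigr)-1=h(h-1)-\ell(u).
\]
Take the Legendrian satellite of the unknot with $\tb=-1$ by this pattern \cite{NT}. This inserts $\Delta^{-2}$ and subtracts $h^2$ from the Thurston--Bennequin number. We obtain the closure of $b$ with $\tb=-\ell(u)-h$. Adding $n-h-1$ split unknots with $\tb=-1$ gives $\tb=-\ell(u)-n+1$, and Ng's bound applies.
\end{proof}

\begin{proposition}\label{prop:kh}
Suppose $i\leq0$ and $j-i\leq d-n$. Then $\Kh^{i,j}(L_{u,\beta})=0$ unless $u\leq\delta(\beta)$ and $(i,j)=(0,d-n)$. In that case its dimension is at most one.
\end{proposition}

\begin{proof}
We induct on $m$, for all $u$ at once. Let $m=0$. If $u\neq e$, use Lemma~\ref{lem:base}. If $u=e$, the link is the $n$-component unlink. Its homology lies in homological degree $0$ and has graded dimension $(q+q^{-1})^n$, as required.

Now let $\beta=\gamma s$. If $us<u$, then $\beta\sigma_u^{-1}=\gamma\sigma_{us}^{-1}$, and the claim follows from \eqref{eq:lifting} and induction.

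If $us>u$, then $\gamma\sigma_s^{-1}\sigma_u^{-1}=\gamma\sigma_{us}^{-1}$. The last letter of $\beta$ therefore gives the skein triple
\[
 L_+=L_{u,\beta},\qquad L_0=L_{u,\gamma},\qquad L_-=L_{us,\gamma},
\]
with exponent sums $d$, $d-1$, and $d-2$. Each bidegree on the right side of Lemma~\ref{lem:skein} lies in the range covered by the inductive hypothesis for its link. The second and third terms have negative homological degree, so they vanish. Hence
\[
 \dim\Kh^{i,j}(L_{u,\beta})\leq\dim\Kh^{i,j-1}(L_{u,\gamma}).
\]
By \eqref{eq:lifting}, $u\leq\delta(\beta)$ if and only if $u\leq\delta(\gamma)$. This completes the induction.
\end{proof}

\section{Minimal slice surfaces and stabilizers}\label{sec:proofs}

We pass from Proposition~\ref{prop:kh} to surfaces through Lee homology \cite{Lee}. The space $\Lee(L)$ has a homological grading and a finite decreasing filtration $\mathcal F^j$. The spectral sequence from Khovanov homology gives
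\begin{equation}\label{eq:ss}
 \dim\bigl(\Lee^0(L)/\mathcal F^{k+1}\bigr)\leq\sum_{j\leq k}\dim\Kh^{0,j}(L).
\end{equation}
Moreover $\Lee(L)$ has a basis $\{\mathfrak s_o\}$ indexed by all the orientations $o$ of $L$. A slice surface is a cobordism from $L$ to the empty link, so Rasmussen's results specialize as follows.

\begin{theorem}[{\cite[Section~4]{Ras10}, \cite[Proposition~3.2]{Ras05}}]\label{thm:ras}
A slice surface $F$ for $L$ induces a linear map $\phi_F:\Lee(L)\to\Q$ that vanishes outside homological degree $0$ and on $\mathcal F^{1-\chi(F)}$. We have $\phi_F(\mathfrak s_o)\neq0$ if and only if $o$ is induced by some orientation of $F$.
\end{theorem}

In particular, $\phi_F$ is a nonzero functional on $\Lee^0(L)/\mathcal F^{1-\chi(F)}$.

\begin{proof}[Proof of Theorem~\ref{thm:bruhat}]
Let $F$ be a slice surface for $L_{u,\beta}$. Since $\phi_F\neq0$, inequality \eqref{eq:ss} shows that $\Kh^{0,j}(L_{u,\beta})\neq0$ for some $j\leq-\chi(F)$. Proposition~\ref{prop:kh} gives $j\geq d-n$, with strict inequality if $u\not\leq\delta(\beta)$. This proves the bound and (iii)$\Rightarrow$(i).

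The factorization \eqref{eq:qp} gives (i)$\Rightarrow$(ii). Any quasipositive factorization of $\beta\sigma_u^{-1}$ has $d$ factors, so its braided surface has Euler characteristic $n-d$. This gives (ii)$\Rightarrow$(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write $L=L_{u,\beta}$ and $S=S_{u,\beta}$. Both $F$ and $S$ have Euler characteristic $n-d$. So $\phi_F$ and $\phi_S$ are nonzero functionals on $\Lee^0(L)/\mathcal F^{d-n+1}$. This space has dimension at most one, by Proposition~\ref{prop:kh} and \eqref{eq:ss}. Hence $\phi_F$ is a nonzero multiple of $\phi_S$, and by Theorem~\ref{thm:ras} the same orientations of $L$ extend over $F$ and over $S$.

Reversing the orientation of a sublink gives an orientation that extends over $F$ exactly when the sublink is the boundary of a union of components of $F$. The same holds for $S$. We can therefore number the components of the two surfaces so that $\partial F_a=\partial S_a=L_a$ for every $a$.

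Delete from \eqref{eq:qp} the strands not in $L_a$. A factor belonging to $S_a$ remains a conjugate of a positive generator, and every other factor becomes trivial. Thus $S_a$ has $n_a$ disks and $d_a$ bands. The bound in Theorem~\ref{thm:bruhat} gives
\[
 \chi(F_a)\leq n_a-d_a=\chi(S_a).
\]
Since $\chi(F)=\chi(S)$, equality holds for every $a$. The classification of surfaces now provides diffeomorphisms $F_a\to S_a$ fixing the boundary. Proposition~\ref{prop:MT} gives $C_{u,\beta}=b_1(F)$.

Finally, gluing on a smooth concordance turns slice surfaces for one link into diffeomorphic slice surfaces for the other. This works in both directions, so it preserves minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stabilizers}]
The first claim of (i) is part of Lemma~\ref{lem:fixed}. An orbit with stabilizer $T_P$ has dimension $n-r$, so its codimension is $d-n+r=r-\chi_4(L)$.

Theorem~\ref{thm:bruhat} and \eqref{eq:writhe} give
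\[
 \sum_a\chi_4(L_a)\leq\sum_a(n_a-d_a)=\chi_4(L)+2\lk(P),
\]
with equality exactly when $u_a\leq\delta(\beta_a)$ for every $a$. By Lemma~\ref{lem:fixed}, this is the condition for the fixed locus to be nonempty. The locus is then irreducible of dimension $\sum_ad_a=d-2\lk(P)$. This proves (ii).

For (iii), let $P$ be tight and apply Proposition~\ref{prop:MT} to each factor $\Ro_{u_a,\beta_a}$. If all the graphs $T_{u_a,\beta_a}$ are connected, a general point of the fixed locus has stabilizer $T_P$. If one is disconnected, a strictly larger subtorus fixes a general point of the locus, and hence every point. By Theorem~\ref{thm:rigid}, $T_{u_a,\beta_a}$ is connected exactly when $L_a$ has a connected minimal slice surface.
\end{proof}

\begin{remark}\label{rem:b1}
Let $\kappa$ be the number of components of $S_{u,\beta}$, so that $C_{u,\beta}=\kappa-\chi_4(L_{u,\beta})$. A slice surface that is not minimal has $\chi\leq\chi_4-2$ by parity, and so $b_1\geq3-\chi_4$. For $\kappa\leq3$, Theorem~\ref{thm:rigid} therefore shows that $C_{u,\beta}$ is the least first Betti number of any slice surface, minimal or not. We do not know whether this holds for $\kappa\geq4$.
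\end{remark}

\section{Topological concordance}\label{sec:top}

We first show that a quasipositive Seifert surface is bounded by a link $L_{w_0,\beta}$ once each of its bands receives an extra negative twist. We then cancel these twists by tying knots in the bands, a device that goes back to Rudolph and is used in \cite{BF}. The knots we use are not known to preserve the concordance class, so a final step adds handles that restore it.

\subsection{Band words and fences}

For $p<q$ put
\[
 a_{p,q}=(\sigma_p\cdots\sigma_{q-2})\,\sigma_{q-1}\,(\sigma_p\cdots\sigma_{q-2})^{-1}.
\]
The closure of a \emph{band word} $x=a_{p_1,q_1}\cdots a_{p_r,q_r}$ on $n$ strands bounds a Seifert surface $\Sigma(x)$, described by its \emph{fence} \cite{Rud92}. In the plane $z=0$, draw horizontal \emph{rails} at levels $1,\dots,n$. From left to right draw $r$ perpendicular \emph{rungs}, the $k$th joining rails $p_k$ and $q_k$. The surface has a rectangle hanging from each rail into $z<0$, and a thin half-twisted band arching through $z>0$ above each rung.

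Shortening the free ends of a rail does not change the isotopy class of the surface. So any generic diagram of horizontal rails and perpendicular rungs, in which rungs end on rails and always cross over them, describes some $\Sigma(x)$.

The \emph{framing} of an oriented annulus is minus the linking number of its boundary circles. To \emph{twist a band by $t$} is to insert full twists that add $t$ to the framing of an annulus running once through it. Knots are always tied in bands with zero framing. The surface $\Sigma(x)$ has the same form near all corners of a given shape. Hence the framing it induces on a polygon in the fence is the writhe of the polygon plus a sum of constants, one for each corner, depending only on the shape of the corner.

When $\Sigma(x)$ is an annulus, we compute its framing by coloring the strands according to the two boundary components. Suppose the strands entering a letter $a_{p,q}$ at $p$ and $q$ have different colors. The signed count of crossings between the two colors in this letter is
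\begin{equation}\label{eq:count}
 1+\#\{p<k<q:\ k\text{ has the color of }q\}-\#\{p<k<q:\ k\text{ has the color of }p\}.
\end{equation}
The counts of all the letters add up to twice the linking number.

\begin{lemma}\label{lem:lex}
Let $x=\prod_{p<q}a_{p,q}^{m_{pq}}$, with $m_{pq}\geq0$ and factors in lexicographic order. Then $x=\beta\sigma_{w_0}^{-1}$ for
\[
 \beta=\prod_{p=1}^{n-1}\ \prod_{q=p+1}^{n}\sigma_{q-p}^{\,1+m_{pq}}.
\]
Moreover $\delta(\beta)=w_0$ and $C_{w_0,\beta}=b_1(\Sigma(x))$.
\end{lemma}

\begin{proof}
Put $c_p=\sigma_1\cdots\sigma_{n-p}$, so that $\sigma_{w_0}=c_1\cdots c_{n-1}$. The word $\beta$ is obtained from this reduced word by repeating letters, so $\delta(\beta)=w_0$. All but the last letter of each power $\sigma_{q-p}^{1+m_{pq}}$ are solid. Each of them contributes to \eqref{eq:qp} the conjugate of $a_{1,q-p+1}$ by $c_1\cdots c_{p-1}$. Since $c_i\sigma_jc_i^{-1}=\sigma_{j+1}$ for $j<n-i$, this conjugate is $a_{p,q}$. Thus \eqref{eq:qp} is the word $x$, and $\Sigma(x)$ is homotopy equivalent to $T_{w_0,\beta}$.
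\end{proof}

Let $\Sigma^-(x)$ denote $\Sigma(x)$ with every band twisted by $-1$.

\begin{lemma}\label{lem:double}
For every band word $x$ there is a positive word $\beta$ with $\delta(\beta)=w_0$ such that $L_{w_0,\beta}=\partial\Sigma^-(x)$ and $C_{w_0,\beta}=b_1(\Sigma^-(x))$.
\end{lemma}

\begin{proof}
Let $x=a_{p_1,q_1}\cdots a_{p_r,q_r}$. On $r+n$ strands, the word
\[
 x'=\prod_{k=1}^r a_{k,r+p_k}\,a_{k,r+q_k}
\]
is in lexicographic order. By Lemma~\ref{lem:lex} it suffices to show that $\Sigma(x')$ is isotopic to $\Sigma^-(x)$.

For $k\leq r$, rail $k$ carries only two rungs, and they are consecutive. After shortening the rail, the three segments form a narrow U-shaped path that passes over everything it crosses. They give a single band, whose core can be retracted to the core of the $k$th band of $\Sigma(x)$ without meeting the rest of the surface. The two bands differ by some number of twists. This number is the same for every letter of every word, since the local picture changes only by stretching.

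To find it, apply the replacement to the first letter of $a_{1,2}^2$, whose annulus has framing $-1$. The result is $a_{1,2}a_{1,3}a_{2,3}$, with color classes $\{1,3\}$ and $\{2\}$. The counts \eqref{eq:count} are $1,2,1$, so the new framing is $-2$.
\end{proof}

\subsection{Twisting and attaching bands}

\begin{lemma}\label{lem:twist}
For every integer $t$ there is a knot $J_t$ with the following property. Any rung in the fence of a band word $x$ can be replaced by a rectilinear path so that, for the new word $x'$, the surface $\Sigma^-(x')$ is $\Sigma^-(x)$ with the corresponding band tied in $J_t$ and twisted by $t$.
\end{lemma}

\begin{proof}
Let $y$ be a band word whose fence is a single polygon with $\alpha$ rungs, and let $f$ be the framing of $\Sigma(y)$. Place a small copy of the polygon so that its leftmost rung lies along a crossing-free part of the chosen rung, and erase the overlap. This ties the knot type of the polygon in the band.

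The new crossings are those of the polygon, and the new corners have the same shapes as its corners. So the band of $\Sigma(x)$ is twisted by $f$. The number of rungs grows by $\alpha$, so the band of $\Sigma^-(x)$ is twisted by $f-\alpha$.

For $y=a_{1,2}^2$ we get $f-\alpha=-3$. Next take
\[
 y=(a_{1,4}\,a_{2,5}\cdots a_{7,10})\,(a_{1,8}\,a_{2,9}\,a_{3,10}).
\]
Its rungs join $k$ to $k+3$ modulo $10$, so they form one polygon. One color class is $\{1,2,3\}$. The count \eqref{eq:count} is $-1$ for each of the first seven letters and $-5$ for each of the last three. Thus $f=11$ and $f-\alpha=1$. Every integer is a sum of copies of $1$ and $-3$, so iterating these two replacements proves the lemma.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\Sigma\subset S^3$ be an oriented surface obtained by attaching disjoint bands to $\Sigma^-(x)$. After suitable knots are tied in the new bands, $\Sigma$ is isotopic to $\Sigma^-(x')$ for some band word $x'$.
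\end{lemma}

\begin{proof}
Slide the feet of the new bands along the boundary to the rails. Consider the half-infinite strips, parallel to the $z$-axis, lying directly below the rectangles and directly above the old bands. They are disjoint, and their interiors miss $\Sigma^-(x)$. Remove each intersection of a new core with a strip by a finger move along the strip and past one of its side edges. In the projection to $z=0$, the new cores now pass over every rail and under every rung that they meet.

By a planar isotopy, make the new cores rectilinear, with perpendicular first and last segments and with the under-strand horizontal at every crossing. The result is the fence of a word $x''$, in which each old band is still a single rung. The surface $\Sigma^-(x'')$ is $\Sigma^-(x)$ with bands attached along the given cores. It therefore differs from $\Sigma$ by an integer twist in each new band. Correct these twists by applying Lemma~\ref{lem:twist} to one rung of each new band.
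\end{proof}

\subsection{Restoring the concordance class}

We need the following case of the theorem of Cochran--Friedl--Teichner. The infecting string link here has completely split closure, so their hypothesis on Milnor invariants holds.

\begin{theorem}[{\cite[Theorem~1.5]{CFT}}]\label{thm:CFT}
Let $E_1,\dots,E_k\subset S^3$ be disjoint disks transverse to an unlink $O$, such that each $\partial E_i$ is null-homotopic in $S^3\setminus O$. For each $i$, tie the strands passing through $E_i$ in an arbitrary knot, with zero framing. The resulting link is topologically slice.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By \cite[Theorem~1]{BF}, we may assume that $L=\partial\Sigma(x)$ for a band word $x$. After positive Markov stabilizations, $x$ has $r\geq N$ letters. Let $\Sigma_1$ be $\Sigma(x)$ with the knot $J_1$ tied in every band. Lemma~\ref{lem:twist} with $t=1$ shows that $\Sigma_1$ has the form $\Sigma^-(x_1)$.

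Choose a connected Seifert surface $G$ for $J_1$, of genus $g\geq1$. The closed surface $Y=\partial(G\times[0,1])$ contains $J_1$ as a separating curve with zero framing. At the center of each band of $\Sigma(x)$, choose a small ball $U$ disjoint from $L$. Inside $U$, form the connected sum of the band with a copy of $Y$, in such a way that the core of the band is summed with $J_1$. Call the resulting surface $\Sigma_2$. Its boundary is still $L$, and $b_1(\Sigma_2)\geq4gr\geq N$.

The disks of $\Sigma(x)$, together with neighborhoods of the knotted cores, form a copy of $\Sigma_1$ in $\Sigma_2$. Between each knotted core and each long edge of its band lies a surface of genus $g$ with one boundary circle. Cut this surface into a disk by $2g$ disjoint arcs with both ends on the long edge. We choose the arcs to stay in $U$, apart from parallel straight segments running out to that edge.

Up to a collar, $\Sigma_2$ is obtained from $\Sigma_1$ by attaching $4gr$ bands with these arcs as cocores. By Lemma~\ref{lem:extend}, tying suitable knots in these bands gives a surface $\Sigma_3$ of the form $\Sigma^-(x_3)$. By Lemma~\ref{lem:double}, $\partial\Sigma_3=L_{w_0,\beta}$ for some $\beta$ with $\delta(\beta)=w_0$, and $C_{w_0,\beta}=b_1(\Sigma_3)\geq N$.

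It remains to compare $\partial\Sigma_3$ with $L$. Thicken each cocore to a thin disk $E_i$ transverse to $\Sigma_2$. It meets $L$ in two points of opposite sign, and $\partial\Sigma_3$ is obtained from $L$ by tying knots along the disks $E_i$. Each $E_i$ lies in a ball consisting of some $U$ and a finger reaching out to one long edge. This ball meets $L$ in a single unknotted arc, whose complement in the ball has fundamental group $\mathbb Z$. Since $\partial E_i$ has linking number zero with the arc, it is null-homotopic in that complement.

For each band of $\Sigma(x)$, carry out the same local modification on an unknotted, untwisted annulus. By Theorem~\ref{thm:CFT}, its boundary becomes a topologically slice two-component link. Let $M_1,\dots,M_r$ be these links. Splicing each modified annulus into its band shows that $\partial\Sigma_3$ arises from the split union $L\sqcup M_1\sqcup\dots\sqcup M_r$ by $2r$ saddle moves, one joining each component of each $M_k$ to $L$. Capping the $M_k$ with their slice disks gives a locally flat concordance from $L$ to $\partial\Sigma_3$.
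\end{proof}

\begin{remark}\label{rem:reduced}
The words produced by Lemma~\ref{lem:lex} have repeated letters. Theorems~\ref{thm:rigid}--\ref{thm:bruhat} apply to ordinary Richardson varieties, but we have not shown that $\beta$ can be taken reduced, with a suitable $u$ in place of $w_0$, in Theorem~\ref{thm:top}.
\end{remark}

\section{Examples}\label{sec:examples}

Both examples come from the following lexicographic band word on ten strands:
\[
 x=a_{1,4}\,a_{1,9}\,a_{2,5}\,a_{2,10}\,a_{3,4}\,a_{3,6}\,a_{5,7}\,a_{6,8}\,a_{7,9}\,a_{8,10}.
\]
The first compares Theorem~\ref{thm:rigid} with the bounds \eqref{eq:MT}. The second separates smooth from topological sliceness.

\subsection{Equal slice genus and different orbit codimension}

The rungs of $x$ form the cycle $1,4,3,6,8,10,2,5,7,9$, so $\Sigma(x)$ is an annulus. One boundary component consists of the strands $\{1,2,9,10\}$. The counts \eqref{eq:count} are
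\[
 1,\ -2,\ 1,\ -2,\ 1,\ 1,\ 0,\ 0,\ 0,\ 0,
\]
so the linking number is zero. Lemma~\ref{lem:lex} gives a two-component link $L_{w_0,\beta}$ with $g_4=1$ and $C_{w_0,\beta}=1$.

For $n=3$, $u=e$, and $\beta=\sigma_1^3$, the link is the split union of a trefoil and an unknot. It also has two components, linking number zero, and $g_4=1$, but here $C_{e,\beta}=2$. Theorem~\ref{thm:rigid} explains the difference. Every minimal slice surface for the first link is an annulus, while every one for the second is the union of a disk and a punctured torus.

\subsection{A topologically slice knot without a dense orbit}

Replace $a_{3,4}$ by $a_{3,4}^2$ in $x$. The word is still lexicographic, and its surface is the zero-framed annulus $\Sigma(x)$ plumbed with a positive Hopf band. The boundary is a knot $K=L_{w_0,\beta}$. In a suitable basis its Seifert matrix is
\[
 V=\begin{pmatrix}0&1\\0&-1\end{pmatrix},\qquad\text{so}\qquad\det(V-tV^{T})=t.
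\]
Thus $K$ has Alexander polynomial one, and it is topologically slice by Freedman's theorem \cite[Section~11.7]{FQ}. The variety $\Ro_{w_0,\beta}$ has dimension $11$, and its generic $T_{10}$-orbits have dimension $9$.

\end{document}
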